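\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathrsfs,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
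\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ramification of the moduli map on general K3s]{Ramification of the moduli map for all linear systems on general K3s and hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28, 14H10; Secondary 14J70, 17B08}
\keywords{K3 surfaces, hypersurfaces, moduli maps, Mukai models, nilpotent orbits}

\begin{abstract}
For a general polarised K3 surface $(S,H)$ of any degree and for every $n\ge1$, we decide whether the moduli map $\mu_n$ of the linear system $|nH|$ is ramified. Ramification occurs for exactly eleven pairs $(H^2,n)$. In particular, $\mu_1$ is everywhere unramified as soon as $H^2\ge4$. This settles, for general surfaces, the eighteen cases left open by Faro and Gounelas.

We also extend their vanishing theorem for smooth hyperplane sections of a general hypersurface $X$ of degree at least $4$. We find all hypersurface sections $Y\subset X$, of any degree and with any singularities, for which $\HH^0(Y,T_X|_Y)\ne0$. The result includes cubics of dimension at least $4$, and this range is sharp.
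\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(S,H)$ be a primitively polarised complex K3 surface of degree $H^2=2g-2$. A smooth curve in $|nH|$ has genus $g_n=1+n^2(g-1)$, so there is a morphism
\[
\mu_n\colon|nH|_{\mathrm{sm}}\longrightarrow\mathscr M_{g_n}
\]
to the moduli stack of curves. Its differential at $[C]$ has kernel $\HH^0(C,T_S|_C)$. This kernel is zero for a general curve $C$ by \cite{Bakker,DH}, and quasi-finiteness of $\mu_n$ is studied in \cite{CDS,CG}. Our question is whether the kernel is zero for \emph{every} $C$.

Vanishing theorems of Totaro, Knutsen and Dedieu--Sernesi give a positive answer in Picard rank one, except for $22$ pairs $(H^2,n)$ (see Theorem~\ref{thm:bott}). Faro and Gounelas \cite{FG} decided four of these pairs for a general surface. They proved that $\mu_1$ has $171$ ramification points in degree $2$ and none in degree $4$, and they found ramification for $(2,6)$ and $(4,4)$. They list the other eighteen pairs as open, and suggest in \cite[Remark~6.3]{FG} that $\mu_1$ may be unramified in every degree $\ge6$. Our first result confirms this and decides all the remaining pairs.

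\begin{thmAlph}\label{thm:A}
Let $n\ge1$ and let $(S,H)$ be a general primitively polarised K3 surface. Then $\mu_n$ has a ramification point if and only if
\[
H^2=2\ \text{and}\ n\le6,\qquad\text{or}\qquad (H^2,n)\in\{(4,3),(4,4),(6,3),(8,2),(10,2)\}.
\]
In all other cases $\HH^0(C,T_S|_C)=0$ for every $C\in|nH|$, smooth or not.

For $(H^2,n)=(2,2)$, $(2,3)$ and $(8,2)$ the ramification locus is finite, and consists of $11628$, $1$ and $171$ points respectively.
\end{thmAlph}

The word ``general'' cannot be replaced by ``of Picard rank one'', as Example~\ref{ex:MU} shows. We do not classify the special surfaces on which additional ramification appears.

The quartic case in \cite{FG} comes from \cite[Theorem~B]{FG}, which says that $\HH^0(Y,T_X|_Y)=0$ for all smooth hyperplane sections $Y$ of a general hypersurface $X$ of degree $d\ge4$. Our second result allows singular sections, sections of any degree, and cubics.

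\begin{thmAlph}\label{thm:B}
Let $N,d\ge3$ with $(N,d)\ne(3,3),(4,3)$, and let $X=\{f=0\}\subset\PP^N$ be a general hypersurface of degree $d$. Let $m\ge1$ and let $Y\in|\OO_X(m)|$ be arbitrary. Then $\HH^0(Y,T_X|_Y)\ne0$ if and only if $m\in\{d-1,d\}$ and $Y$ is cut out by an element of the Jacobian ideal of $f$.
\end{thmAlph}

For the two excluded pairs the statement fails when $m=1$ \cite[Remark~3.7]{FG}. The complementary problem, in which $X$ is arbitrary and the hyperplane is general, is treated in \cite{BE,BMMN}.

In almost all cases a section of $T_S|_C$ is induced by a vector field $\xi$ on a homogeneous variety containing $S$. As in \cite[\S3]{FG}, we bound the dimension of the resulting incidence variety. Several of our counts have no room to spare, and we obtain the required precision by degenerating $\xi$ to a nilpotent element. No computer calculation is used.

Section~\ref{sec:background} collects known results and reduces the problem to vector fields. Section~\ref{sec:estimates} contains the dimension estimates. Theorem~\ref{thm:B} is proved in Section~\ref{sec:hyp}. The vanishing part of Theorem~\ref{thm:A} is proved in Section~\ref{sec:K3}, and the ramification points are constructed and counted in Section~\ref{sec:examples}.

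\medskip
\noindent\textbf{Notation.} The ground field is $\CC$. We write $V_{r,d}$ for the space of forms of degree $d$ in $r$ variables and $v(r,d)$ for its dimension. The Lie algebra $\fgl_r$ acts on forms by derivations. Its elements of rank one are the operators $\ell\partial$, where $\ell$ is a linear form and $\partial$ is a nonzero derivation with constant coefficients. The forms $\partial f$ are the \emph{polars} of $f$. Jordan types are written as partitions.

\section{Background results}\label{sec:background}

If $C\in|nH|$ has equation $s$, the restriction sequence and the vanishing of $\HH^0(S,T_S)$ give
\begin{equation}\label{eq:kernel}
\HH^0(C,T_S|_C)\cong\ker\bigl(\cdot s\colon \HH^1(S,T_S(-nH))\to \HH^1(S,T_S)\bigr).
\end{equation}
The following statement combines results of Totaro \cite{Totaro}, Knutsen \cite{Knutsen} and Dedieu--Sernesi, in the form recorded in \cite[Proposition~2.2, Theorem~2.6, Lemma~2.7]{FG}.

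\begin{theorem}\label{thm:bott}
If $\Pic S=\ZZ[H]$, then $\HH^1(S,T_S(-nH))=0$ unless $(H^2,n)$ appears in Table~\ref{tab:summary}.
\end{theorem}

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
$H^2$ & Unramified & Ramified\\
\midrule
$2$ & & $n=1^*,2,3,4,5,6^*$\\
$4$ & $n=1^*,2$ & $n=3,4^*$\\
$6$ & $n=1,2$ & $n=3$\\
$8,10$ & $n=1$ & $n=2$\\
$12,14,16,18,22$ & $n=1$ & \\
\bottomrule
\end{tabular}
\vspace{.5em}
\caption{The $22$ exceptional pairs, sorted according to Theorem~\ref{thm:A}. Starred entries are due to \cite{FG}.}
\label{tab:summary}
\end{table}

Since $|nH|$ is complete, the existence of a curve $C\in|nH|$ with $\HH^0(T_S|_C)\ne0$ is a closed condition on $(S,H)$. When proving vanishing we may therefore take $S$ very general.

We use the standard projective models \cite{Mukai,BKM}. For $g=3,4,5$ a general $S$ is a complete intersection in $\PP^g$, of type $(4)$, $(2,3)$, $(2,2,2)$ respectively. For $6\le g\le10$ it lies in a variety $\Sigma$ which is homogeneous under a simple group with Lie algebra $\fg$. It is cut out there by a general $k$-dimensional subspace $W$ of $U=\HH^0(\Sigma,\OO(1))$, together with a general quadric if $g=6$. The data are as follows.
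\[
\begin{array}{c|ccccc}
g&6&7&8&9&10\\ \hline
\Sigma&\Gr(2,5)&\mathrm{OG}_+(5,10)&\Gr(2,6)&\mathrm{LG}(3,6)&G_2/P_2\\
\fg&\fsl_5&\mathfrak{so}_{10}&\fsl_6&\mathfrak{sp}_6&\fg_2\\
U&\bigwedge^2&\text{half-spin}&\bigwedge^2&\bigwedge^3_0&\text{adjoint}\\
(k,\dim U)&(3,10)&(8,16)&(6,15)&(4,14)&(3,14)
\end{array}
\]

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item Let $Y\subset\PP^N$ be a complete intersection. Assume that $\dim Y\ge2$, or that $Y$ is a curve with $\omega_Y=\OO_Y(j)$ and $j\ge1$. Then $\fgl_{N+1}\to \HH^0(T_{\PP^N}|_Y)$ is onto. Its kernel is spanned by the identity and the operators $\ell\partial$ with $\ell|_Y=0$.
\item If $6\le g\le10$ and $C\in|H|$, then $\fg\to \HH^0(T_\Sigma|_C)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We argue as in \cite{BE}. By the Euler sequence it is enough that $\HH^1(\OO_Y)\to \HH^1(\OO_Y(1))^{N+1}$ be injective. The source is zero if $\dim Y\ge2$. For a curve, the dual map is the surjection $V_{N+1,1}\otimes \HH^0(\OO_Y(j-1))\to \HH^0(\OO_Y(j))$.

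(2) The curve is the zero scheme of a regular section of $\mathcal E=\OO(1)^{k+1}$, or of $\mathcal E=\OO(1)^4\oplus\OO(2)$ if $g=6$. By the Koszul complex it is enough that $\HH^i(T_\Sigma\otimes\bigwedge^i\mathcal E^\vee)=0$ for $i\ge1$. We apply Bott's theorem \cite{Bott}.

For $g\le9$ the bundle $T_\Sigma$ is irreducible, with highest weight the highest root. Let $\iota$ be the index of $\Sigma$. For $1\le j\le\iota+1$ the bundle $T_\Sigma(-j)$ is acyclic unless $j=\iota$, and $T_\Sigma(-\iota)$ has cohomology only in degree $\dim\Sigma-1=\rank\mathcal E$. This suffices, because $\det\mathcal E=\OO(\iota+1)$.

For $g=10$ we use the contact sequence $0\to\mathcal D\to T_\Sigma\to\OO(1)\to0$, where $\mathcal D$ has highest weight $3\omega_1-\omega_2$. The only nonzero cohomology groups of $\mathcal D(-j)$ for $1\le j\le4$ are $\HH^1(\mathcal D(-1))=\CC$ and $\HH^4(\mathcal D(-3))=\CC$. The first is the image of $\HH^0(\OO_\Sigma)$, since $\HH^0(T_\Sigma(-1))=0$. Hence $\HH^i(T_\Sigma(-i))=0$ for $1\le i\le4$.
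\end{proof}

\begin{lemma}\label{lem:nofields}
Let $S$ be very general of genus $g\ge3$ and let $C\in|H|$. A linear vector field which preserves the homogeneous ideal of $C$ vanishes on $C$.
\end{lemma}

\begin{proof}
The curve $C$ is integral. If the vector field is nonzero on $C$, then a connected linear algebraic group acts nontrivially on $C$, so $C$ is rational. By Chen's theorem \cite{Chen}, all rational curves in $|H|$ are nodal. Thus $C$ is a stable curve, and its automorphism group is finite, a contradiction.
\end{proof}

\section{Incidence estimates}\label{sec:estimates}

\subsection{A dual count}

Let $A,B,F$ be representations of an algebraic group $G$ with Lie algebra $\fg$, and let $A\times B\to F$, $(a,b)\mapsto ab$, be bilinear and equivariant. The \emph{rank} of $\psi\in F^\vee$ is the rank of the bilinear form $\psi(ab)$. For a constructible set $T\subset\fg\times A$ put
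\[
\Ic_T=\{(\xi,a,f,b)\in T\times F\times B\mid \xi f=ab\}.
\]
Consider the pairs $(\xi,\psi)$ such that $\psi$ has rank $r$, $\xi\psi=0$, and $\psi(aB)=0$ for some $a$ with $(\xi,a)\in T$. Write the dimension of this set as $\dim\fg+\delta_r$, with $\delta_r=-\infty$ if it is empty. The next lemma is a version in families of the symmetry of the geometric rank of a tensor \cite[Theorems~3.1 and~3.2]{KMZ}.

\begin{lemma}\label{lem:dual}
We have $\dim\Ic_T\le\dim\fg+\dim A+\dim B+\max_r(\delta_r-r)$.
\end{lemma}

\begin{proof}
The fibre of $\Ic_T$ over $(\xi,a)$ is the kernel of the map $F\oplus B\to F$ sending $(f,b)$ to $\xi f-ab$. Its dimension is $\dim B$ plus that of the cokernel. Hence
\[
\dim\Ic_T=\dim B+\dim\{(\xi,a,\psi)\in T\times F^\vee\mid\xi\psi=0,\ \psi(aB)=0\}.
\]
When $\psi$ has rank $r$, the vector $a$ lies in a subspace of dimension $\dim A-r$.
\end{proof}

Recall that the \emph{modality} of a $G$-variety $Z$ is the largest number of parameters in a family of orbits. It equals $\dim\{(\xi,z)\mid\xi\text{ vanishes at }z\}-\dim\fg$. Thus $\delta_r$ is at most the modality of the set of functionals of rank $r$. In particular $\delta_0\le0$.

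\subsection{Forms killed by a vector field}

For an endomorphism $\xi$, let $\nu(\xi)$ be the largest dimension of an eigenspace. We say that $\xi$ \emph{degenerates} to $e$ if $e$ is a limit of conjugates of multiples of $\xi$. Putting $t\xi$ in rational canonical form and letting $t\to0$ shows that $\xi$ degenerates to a nilpotent with $\nu(\xi)$ Jordan blocks. Degenerations among nilpotents are given by the dominance order. In any representation, the kernel can only grow under degeneration. For a nilpotent, its dimension is the number of irreducible summands under an associated $\fsl_2$, which is the multiplicity of the weight $0$ plus that of the weight $1$.

Fix $d\ge3$, and set
\begin{align*}
M(r)&=v(r,d)-r^2,\\
\mathcal S_r&=\{(\xi,\psi)\in\fgl_r\times\Sym^d\CC^r\mid\xi\ne0,\ \psi\ne0,\ \xi\psi=0\},\\
\eps(r)&=\dim\mathcal S_r-r^2.
\end{align*}
The function $M$ is nondecreasing, and $M(r)=\binom r3$ if $d=3$. The following lemma extends the analysis of binary quartics in the proof of \cite[Lemma~3.3]{FG}.

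\begin{lemma}\label{lem:eps}
\begin{enumerate}
\item If $d\ge4$, then $\eps(r)\le M(r-1)$.
\item If $d=3$, then $\eps(r)\le r$ for $r\le5$ and $\eps(r)\le M(r)-r$ for $r\ge5$.
\item Let $\mathcal S'$ be a component of $\mathcal S_r\cap\{\rank\xi\ge2\}$. If $(r,d)=(3,6)$, then $\dim\mathcal S'\le r^2+2$. If $(r,d)=(4,4)$, then $\dim\mathcal S'\le r^2+4$, and in case of equality the general $\psi$ has rank at least $9$ as a bilinear form on quadrics.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a component of $\mathcal S_r$. The closure $\Gamma\subset\fgl_r$ of its projection is a cone stable under conjugation. Let $c=\codim\Gamma$. For general $\xi\in\Gamma$, let $\nu=\nu(\xi)$ and let $\kappa$ be the dimension of the kernel of $\xi$ on $\Sym^d\CC^r$. The component has dimension $r^2+\kappa-c$.

Nonzero scalars have no kernel, so $\nu\le r-1$. Only finitely many translates of $\xi$ by scalars have a kernel, so $\Gamma+\CC\cdot\mathrm{id}$ has codimension $c-1$. It lies in the irreducible set of matrices with an eigenspace of dimension $\ge\nu$, which has codimension $\nu^2-1$. Therefore
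\[
c\ge\nu^2,
\]
and if equality holds then $\xi$ is a scalar translate of a general matrix of that set. In particular, if $c=1$ then $\xi$ has distinct eigenvalues on $\Sym^d\CC^r$ and $\kappa-c=0$. From now on we assume $c\ge2$.

If $\nu=r-1$, degeneration to type $(2,1^{r-2})$ gives $\kappa\le v(r-1,d)$. Thus $\kappa-c\le M(r-1)$, which is enough for (1) and (2). If $\nu\le r-2$, we degenerate to type $(2^2,1^{r-4})$, or to type $(3)$ when $r=3$. The kernel of this derivation is a polynomial ring in $r-2$ linear forms and one quadric $\Delta$. Hence
\begin{equation}\label{eq:D}
\kappa\le v(r-1,d)-D,\qquad D=v(r-2,d-1)+v(r-2,d-3)+\cdots.
\end{equation}

(1) It suffices that $D+c\ge(r-1)^2$. As $D\ge\binom r3+r-2$, this holds for $r=3$ and for $r\ge6$. For $r=4,5$ we have respectively $D\ge9,22$ if $d\ge5$, and $D=6,13$ if $d=4$. This leaves only $d=4$, $r=4,5$ and $\nu=1$. There a single Jordan block gives $\kappa\le5,8$, while $M(r-1)=6,19$.

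(2) Here \eqref{eq:D} reads $\kappa\le\binom r3+r-2$. This is enough if $r\le4$. It is also enough if $r\ge5$ and $\nu=r-2$, as $(r-2)^2\ge2r-2$. For $r=5$, the types $(3,2)$ and $(5)$ have kernels of dimensions $9$ and $5$, which settles $\nu=2$ and $\nu=1$.

Let $r\ge6$. If $2\le\nu\le r-3$, degeneration to type $(2^3,1^{r-6})$ gives $\kappa\le\binom{r-1}3+3r-10$. Since $c\ge4$,
\[
\kappa-c\le\tbinom{r-1}3+3r-14=\tbinom r3-r-\tfrac12(r-5)(r-6).
\]
If $\nu=1$, we degenerate to a single block, whose weights are distinct and of the same parity. A cubic monomial of weight $0$ or $1$ is determined by its lowest factor, of weight $\le0$, and its highest factor, of weight $\ge0$. So $\kappa\le\lceil r/2\rceil^2\le\binom r3-r$.

(3) If $\nu=r-1$, the eigenvalues of $\xi$ are $\alpha,\dots,\alpha,\beta$ with $\alpha\ne0$, so $\kappa\le v(r-1,d-1)$. This gives $\kappa-c\le2$ in both cases. If $\nu=1$, then $\kappa-c\le4-2$ for $(3,6)$ and $\kappa-c\le5-2$ for $(4,4)$.

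There remains $(r,d)=(4,4)$ with $\nu=2$. If $c=4$, the eigenvalues are $\alpha,\alpha,\beta,\gamma$ with general differences, and $\kappa\le5$. If $c\ge5$, then \eqref{eq:D} gives $\kappa-c\le9-5$. Equality forces $\kappa=9$, so the kernels form a vector bundle on $\Gamma$ near a nilpotent of type $(2,2)$. The kernel of that nilpotent contains $\Delta^2$, where $\Delta$ is nondegenerate. The second derivatives of $\Delta^2$ span all quadrics modulo $\Delta$, and the last claim follows by semicontinuity.
\end{proof}

We record what this gives for $G=\mathrm{GL}_p$ and the multiplication map
\[
A\times B=V_{p,m}\times V_{p,d-m}\longrightarrow F=V_{p,d}.
\]

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item If $m=1$ and $r\ge1$, then $\delta_r\le\max(M(r),\eps(r))$. If moreover $\rank\xi>p-r$ on $T$, then $\delta_r\le\eps(r)$.
\item If $2\le m\le d-2$, then $\delta_1,\delta_2\le0$.
\end{enumerate}
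\end{lemma}

\begin{proof}
(1) The rank of $\psi$ is the dimension of the smallest subspace $E\subset\CC^p$ with $\psi\in\Sym^dE$. If $\xi\psi=0$, then $\xi$ preserves $E$. The choice of $E$ and of an extension of $\xi|_E$ to $\CC^p$ accounts for $p^2-r^2$ parameters. The pair $(\xi|_E,\psi)$ either lies in $\mathcal S_r$ or has $\xi|_E=0$, and in the second case $\rank\xi\le p-r$.

(2) Let $h_j=h_{d-j}$ be the Hilbert function of the apolar algebra of $\psi$. If $h_m\le2$, Macaulay's growth bound gives $h_j\le2$ for $j\ge m$, so $h_1,h_2\le2$. Then $\psi$ is a binary form apolar to a quadric, and is equivalent to $x^d$, $x^d+y^d$ or $x^{d-1}y$. The modality is therefore zero.
\end{proof}

\subsection{Almost invariant subspaces}

The first lemma is a standard degeneration argument, in the spirit of \cite{BK}. For facts on nilpotent orbits we refer to \cite{CM}.

\begin{lemma}\label{lem:cone}
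Let $\fg$ be simple of rank $l$, with adjoint group $G$. Let $\Gamma\ne0$ be an irreducible closed $G$-stable cone in $\fg$, and let $t$ be the dimension of its image in $\fg/\!/G$. Then $\Gamma$ contains a nonzero nilpotent orbit $O$ with $\dim\Gamma\le\dim O+t$. If $O$ is neither regular nor subregular, then $t\le l-2$.
\end{lemma}

\begin{proof}
The fibre of $\Gamma\to\fg/\!/G$ through $0$ is a finite union of nilpotent orbits. So one of them satisfies $\dim O\ge\dim\Gamma-t\ge\dim G\xi>0$, where $\xi\in\Gamma$ is general. If $t\ge l-1$, at most one pair of roots vanishes on the semisimple part of $\xi$, and so $\dim G\xi\ge\dim\fg-l-2$.
\end{proof}

For an endomorphism $\xi$ of a vector space $U\ne0$, consider the closed set
\[
Z_k(\xi)=\{W\in\Gr(k,U)\mid\dim(W+\xi W)\le k+1\}.
\]
We bound its dimension by an induction of the kind used for fixed flags in \cite{Spaltenstein}.

\begin{lemma}\label{lem:almost}
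Let $e$ be nilpotent on $U$ and put $u_i=\dim e^{i-1}U/e^iU$. Let $(a_i)$ run over the sequences with $0\le a_i\le u_i$ and $\sum a_i=k$.
\begin{enumerate}
\item The $e$-invariant subspaces of dimension $k$ form a variety of dimension at most $\max_{(a_i)}\sum a_i(u_i-a_i)$.
\item We have
\[
\dim Z_k(e)\le\max_{(a_i)}\sum_i\bigl(a_i(u_i-a_i)+\max(a_i,u_i-a_i)\bigr)-1.
\]
In particular $\dim Z_k(e)\le b(e):=\sum_i\lfloor(u_i+1)^2/4\rfloor-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the numbers $a_i=\dim e^{i-1}W-\dim e^iW$. We prove the corresponding bounds by induction on the order of nilpotency. The subspace $\overline W=eW$ of $eU$ has invariants $a_2,a_3,\dots$, and satisfies $\dim(\overline W+e\overline W)\le\dim\overline W+1$. Also, $W$ has codimension $u_1-a_1$ in $e^{-1}\overline W$.

If $W$ is invariant, so is $\overline W$, and $\overline W\subset W\subset e^{-1}\overline W$. For given $\overline W$ this leaves $a_1(u_1-a_1)$ parameters, which proves (1).

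If $W$ is not invariant, then $K=W\cap\overline W$ is a hyperplane in $\overline W$. For given $\overline W$ and $K$, there remain $(a_1+1)(u_1-a_1)$ parameters for $W$. When $\overline W$ is not invariant, $K=\overline W\cap e^{-1}\overline W$ is determined and we apply (2) to $\overline W$. When $\overline W$ is invariant, $K$ depends on $\sum_{i\ge2}a_i-1$ parameters and we apply (1) to $\overline W$. Both cases give (2).
\end{proof}

\section{General hypersurfaces}\label{sec:hyp}

In this section $(N,d)$ is as in Theorem~\ref{thm:B}. The hypothesis gives
\begin{equation}\label{eq:range}
v(N,d-1)\ge3N,\qquad M(N)\ge2N.
\end{equation}
The degree $d$ part of the Jacobian ideal of $f$ is $\fgl_{N+1}\cdot f$. If $f$ is smooth, the map $\xi\mapsto\xi f$ is injective, because the partial derivatives have no linear syzygy. We determine the reducible forms in its image.

\begin{proposition}\label{prop:reducible}
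Let $f\in V_{N+1,d}$ be general. Then all polars of $f$ are irreducible, and $\xi f$ is irreducible for every $\xi\in\fgl_{N+1}$ of rank at least $2$.
\end{proposition}

\begin{proof}
Write $w_j=v(N+1,j)$, a convex function of $j$. Reducible forms of degree $d-1$ have codimension
\[
w_{d-1}-w_{d-2}-N=v(N,d-1)-N>N.
\]
The map $f\mapsto\partial f$ is onto for each $[\partial]\in\PP^N$, so the first claim follows.

For the second claim, fix $1\le m\le d/2$ and take $T=\{(\xi,a)\mid\rank\xi\ge2,\ a\ne0\}$, where $a$ has degree $m$. We show that $\Ic_T\to V_{N+1,d}$ is not dominant. Rescaling $\xi$ and $a$ shows that its nonempty fibres have dimension at least $2$.

\emph{The case $m=1$.} Since $a\ne0$, only ranks $r\le N$ occur. We claim that
\[
\delta_r-r\le M(N)-2N.
\]
For $r\le N-1$, Lemmas~\ref{lem:eps} and~\ref{lem:delta} give $\delta_r-r\le\max(M(r)-r,0)$. The function $M(r)-r$ is convex on the integers $r\ge0$, so we need only check $r=0$ and $r=N-1$. These are the two inequalities \eqref{eq:range}, since $M(N)-M(N-1)=v(N,d-1)-2N+1$. For $r=N$, the same lemmas give $\delta_N\le\eps(N)\le M(N)-N$. This proves the claim.

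We may also replace $(\xi,b)$ by $(\xi+a\partial,b+\partial f)$, so the fibres now have dimension at least $N+3$. By Lemma~\ref{lem:dual}, the image has dimension at most
\[
(N+1)^2+(N+1)+w_{d-1}+M(N)-2N-(N+3)=w_d-1.
\]

\emph{The case $m\ge2$, $(N,d)\ne(3,4)$.} Here $d\ge4$. We have $\delta_r\le0$ for $r\le2$, and $\delta_r\le\eps(N+1)\le M(N)$ for all $r$. The image therefore has dimension at most
\[
(N+1)^2+w_2+w_{d-2}+(M(N)-3)-2=w_d-\bigl(v(N,d-1)-w_2-2N+4\bigr).
\]
The last bracket increases with $d$. It equals $3$ for $(N,d)=(3,5)$. For $d=4$ it equals $\frac{N-3}3\binom{N+2}2-2N+4$, which is positive when $N\ge4$.

\emph{The case $m=2$, $(N,d)=(3,4)$.} Lemma~\ref{lem:eps}(3) gives $\delta_r\le4$ for all $r$, and also $\delta_3\le3$. With Lemma~\ref{lem:delta}(2) we get $\delta_r\le r$ for all $r$. The image has dimension at most $16+10+10-2<35$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
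Let $Y=\{f=s=0\}$. By Lemma~\ref{lem:lift}, a nonzero section of $T_X|_Y$ comes from a nonscalar $\xi$ with $\xi f\in(f,s)$. After adding a scalar to $\xi$ we have $0\ne\xi f=sb$ for some form $b$. Hence $m\le d$, and if $m=d$ then $s$ is in the Jacobian ideal. If $m<d$, Proposition~\ref{prop:reducible} gives $\xi=\ell\partial$, and shows that $s$ is proportional to $\ell$ or to $\partial f$. The first alternative is excluded, since $\xi$ would vanish on $Y$.

Conversely, suppose that $s=\partial f$, or that $s=\xi f$ with $\xi$ nonscalar. Then $\ell\partial$, respectively $\xi$, defines a section of $T_X|_Y$. It is nonzero by Lemma~\ref{lem:lift}, as no linear form vanishes on the scheme $Y$.
\end{proof}

\section{Low degree K3s}\label{sec:K3}

We prove that $\HH^0(T_S|_C)=0$ for all $C\in|nH|$ in the cases of the middle column of Table~\ref{tab:summary}. Degree $4$ is covered by Theorem~\ref{thm:B}. Throughout this section $S$ is very general.

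\subsection{Degree six K3s}

Write $S=\{q=f=0\}\subset\PP^4$, with $q$ a smooth quadric and $f$ a cubic.

\begin{proposition}\label{prop:six}
If $H^2=6$ and $n\le2$, then $\HH^0(T_S|_C)=0$ for all $C\in|nH|$.
\end{proposition}

\begin{proof}
Let first $C=S\cap\{a=0\}$ with $a$ linear, and let $\xi\in\fgl_5$ induce a nonzero section of $T_S|_C$. Then $\xi q\in(q,a)$. Every linear form is a polar of $q$, so after subtracting some $a\partial$ we have $\xi q\in\CC q$. Thus $\xi$ lies in the Lie algebra of the $11$-dimensional group $G=\CC^*\cdot\mathrm O(q)$. After adding a scalar, $\xi f\equiv ab$ modulo $q$. By Lemma~\ref{lem:nofields}, $\xi a\notin\CC a$.

Apply Lemma~\ref{lem:dual} with $T=\{(\xi,a)\mid\xi a\notin\CC a\}$, taking for $A,B,F$ the pieces of degrees $1,2,3$ of the coordinate ring of the quadric. Their dimensions are $5,14,30$. If $\xi\psi=0$, the subspace $\{a\mid\psi(aB)=0\}$ is $\xi$-invariant. In our situation it thus has dimension at least $2$, so only ranks $r\le3$ occur.

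A functional of rank $r$ is a cubic $\psi\in\Sym^3E$, where $E$ is minimal of dimension $r$, which is apolar to $q|_E$. By Witt's theorem its $G$-orbit is determined by the isomorphism class of $(E,\psi,\CC q|_E)$. For $r\le2$ there are finitely many classes. For $r=3$, ternary cubics have one modulus and the conics apolar to $\psi$ form a $\PP^2$, so $\delta_3\le3$. Hence $\dim\Ic_T\le30$. The fibres of $\Ic_T\to F$ have dimension at least $2$, so this map is not dominant. This proves the case $n=1$.

Now let $C=S\cap\{s=0\}$ with $s$ a quadric, and let a nonscalar $\xi$ induce a section of $T_S|_C$. After adding a scalar,
\[
\xi q=\lambda s+cq,\qquad\xi f=\ell s+\ell'q,
\]
with $\lambda,c\in\CC$ and $\ell,\ell'$ linear. Suppose that $\lambda=0$, and choose a linear form $a\ne0$ with $\ell\in\CC a$. Then $\xi$ is tangent to $S$ along $S\cap\{a=0\}$, so it vanishes there by the case $n=1$. Hence $\xi$ is a scalar plus some $a\partial$. This gives $a\,\partial q\in\CC q$, which is impossible.

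So $\lambda\ne0$. Replacing $f$ by $f-\lambda^{-1}\ell q$, we obtain $\xi f=aq$ for a linear form $a$, possibly zero. We count all such $(\xi,a,f,q)$ by Lemma~\ref{lem:dual}, now with $G=\mathrm{GL}_5$ and $T=(\fgl_5\smallsetminus0)\times V_{5,1}$. Lemmas~\ref{lem:eps}(2) and~\ref{lem:delta}(1) give $\delta_r\le r$ for all $r\le5$, so $\dim\Ic_T\le25+5+15=45$. Rescaling $\xi$, $f$ and $q$ does not change the surface. The surfaces obtained thus depend on at most $42$ parameters, whereas complete intersections of type $(2,3)$ in $\PP^4$ depend on $14+29=43$.
\end{proof}

\subsection{Degree eight K3s}

\begin{proposition}\label{prop:eight}
If $H^2=8$, then $\HH^0(T_S|_C)=0$ for all $C\in|H|$.
\end{proposition}

\begin{proof}
The surface is given by a triple of quadrics $f\in F=V_{6,2}\otimes\CC^3$. Take $G=\mathrm{SL}_6\times\mathrm{GL}_3$, $A=V_{6,1}$, $B=V_{6,1}\otimes\CC^3$ and $T=\{(\xi,a)\mid\xi a\notin\CC a\}$. By Lemmas~\ref{lem:lift} and~\ref{lem:nofields}, a nonzero section on $C=S\cap\{a=0\}$ gives a point of $\Ic_T$ over $f$. The fibre then has dimension at least $8$, since we can rescale $\xi$ and $a$ and add $a\partial$ to $\xi$. As in the previous proof, only ranks $r\le\dim A-2=4$ occur. It suffices to show that $\delta_r\le r+2$, for then the image of $\Ic_T$ has dimension at most
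\[
44+6+18+2-8=62<\dim F.
\]

The orbit of a functional of rank $r$ is determined by a subspace of $\Sym^2\CC^r$ of dimension $j\le3$, up to $\mathrm{SL}_r$. So we must bound the modality of $\Gr(j,\Sym^2\CC^r)$. It is zero for $r\le2$. For $r=3,4$ we compute it from the pairs $(\xi,W)$ with $\xi\in\fsl_r$ and $\xi W\subset W$. The pairs with $\xi=0$ contribute at most $1$ and $6$ respectively. Any other component lies over a cone $\Gamma\ne0$. It contributes at most the dimension of the fixed locus of any element of $\Gamma$, minus $\codim\Gamma$. Let $O\subset\Gamma$ be as in Lemma~\ref{lem:cone}, and use Lemma~\ref{lem:almost}(1).

For $r=3$, the minimal nilpotent has $(u_i)=(3,2,1)$, and the contribution is at most $3$. Let $r=4$. If $O$ is minimal, then $(u_i)=(6,3,1)$ and $\codim\Gamma\ge6$, so the contribution is at most $11-6$. Otherwise $\Gamma$ contains a nilpotent of type $(2,2)$. This has $(u_i)=(4,3,3)$ and a fixed locus of dimension at most $7$, so the contribution is at most $6$ unless $\Gamma=\fsl_4$. In that last case the general fixed locus is finite.
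\end{proof}

\subsection{Degree ten K3s}

\begin{proposition}\label{prop:ten}
If $H^2=10$, then $\HH^0(T_S|_C)=0$ for all $C\in|H|$.
\end{proposition}

\begin{proof}
Let $R$ be the coordinate ring of $\Gr(2,5)$, with $R_1=U$. The surface is defined by $W\subset U$ and $f\in R_2$. Here $W$ lies in the open $\mathrm{SL}_5$-orbit of the $21$-dimensional variety $\Gr(3,U)$, and cuts out the smooth quintic del Pezzo threefold $X$. Since $\Pic X=\ZZ[\OO(1)]$, a linear section of $X$ of codimension $\ge2$ contains no surface.

\emph{Step 1: linear sections.} Let $W\subset E\subset U$ and $p=\dim U/E$. For $p=6$ and $p=5$ the corresponding section has the expected dimension, so $\dim(R/ER)_2=16$ and $10$ respectively. In particular, the five Pl\"ucker quadrics remain independent in $\Sym^2(U/E)$.

We claim that $\dim(R/ER)_2\le7$ if $p\le4$. This is clear for $p\le3$. For $p=4$, the restrictions to $\PP^3$ of the Pl\"ucker quadrics have no common factor. If the claim fails, they are therefore $(q_1,q_2,0,0,0)$ in a suitable basis, with $q_1,q_2$ coprime. This vector of Pfaffians is annihilated by the $5\times5$ skew matrix of coordinates. As $q_1,q_2$ have no linear syzygy, the first two columns of the matrix vanish on $\PP^3$. Only three coordinates remain, which is absurd.

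\emph{Step 2: the incidence variety.} Let $C$ correspond to $W'\supset W$, where $\dim W'=4$. By Lemmas~\ref{lem:lift} and~\ref{lem:nofields}, a nonzero section of $T_S|_C$ gives $\xi\in\fsl_5$ and $c\in\CC$ with
\[
\xi W\subset W',\qquad\xi W'\not\subset W',\qquad(\xi-c)f\in W'R_1.
\]
Let $\kappa$ be the dimension of the cokernel of $\xi-c\colon R_2\to(R/W'R)_2$. The last condition has codimension $16-\kappa$ in $R_2$. Stratify by $\kappa$ the set of $(\xi,c,W,W')$ satisfying the first two conditions, and let $P$ be a component of a stratum. Since $(\xi,c)$ can be rescaled, a general $(W,f)$ does not arise from $P$ provided that
\begin{equation}\label{eq:37}
\dim P+\kappa\le21+16=37.
\end{equation}
The map $\fsl_5\to\Hom(W,U/W)$ is onto, so the triples $(\xi,W,W')$ depend on $6+21+6=33$ parameters. This proves \eqref{eq:37} for $\kappa=0$. We now assume $\kappa>0$. Then $c$ is an eigenvalue of $\xi$ on $R_2$ and contributes no parameter.

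\emph{Step 3: bounds for $\kappa$.} Let $E$ be the smallest $\xi$-invariant subspace containing $W'$, so that $p\le5$. The identity
\[
(\xi x)y=(\xi-c)(xy)-x(\xi y-cy)
\]
shows inductively that $ER_1\subset(\xi-c)R_2+W'R_1$. Thus $\kappa$ is the corank on $(R/ER)_2$ of the derivation induced by the endomorphism $\eta=\xi-c/2$ of $U/E$. It is at most the corank of $\eta$ on $\Sym^2(U/E)$. Degenerating $\eta$ to a nilpotent gives
\begin{equation}\label{eq:357}
\kappa\le3,\ 5,\ 7\qquad\text{if}\qquad\nu(\eta)\le1,\ 2,\ 3\quad\text{respectively}.
\end{equation}
The extreme cases are the types $(5)$, $(3,2)$ and $(2^2,1)$. Note also that $\nu(\eta)\le\nu(\xi|_U)$.

In fact $\kappa\le7$ always. By Step~1 and \eqref{eq:357} we may assume that $p=5$ and $\nu(\eta)\ge4$. If the large eigenspace has nonzero eigenvalue, then $\kappa\le15-10$. If $\eta$ has rank one with image $\CC x$, its image on $\Sym^2(U/E)$ is $x\cdot(U/E)$, and Step~1 applies to $E+\CC x$. If $\eta=0$, then $\xi$ acts as a scalar on the $5$-dimensional representation spanned by the Pl\"ucker quadrics. This forces $\xi=0$, which is excluded.

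\emph{Step 4: bounds for $\dim P$.} If $\xi W\subset W$ on $P$, then $\dim P\le3+21+6=30$ and \eqref{eq:37} holds. Otherwise $W'=W+\xi W$ at a general point of $P$. Let $\Gamma\subset\fsl_5$ be the closure of the image of $P$, take $t$ and $O$ as in Lemma~\ref{lem:cone}, and let $e\in O$. Semicontinuity and Lemma~\ref{lem:almost} give $\dim P\le\dim O+b(e)+t$. The values are:
\[
\begin{array}{c|cccccc}
O&(2,1^3)&(2^2,1)&(3,1^2)&(3,2)&(4,1)&(5)\\ \hline
e|_U&(2^3,1^4)&(3,2^2,1^3)&(3^3,1)&(4,3,2,1)&(5,4,1)&(7,3)\\
\dim O+b(e)&8+19&12+16&14+13&16+12&18+10&20+9
\end{array}
\]
Let $\xi\in\Gamma$ be general. If $t=4$, then $\nu(\xi|_U)=1$ and $\dim P+\kappa\le33+3$. If $t=3$, then $\nu(\xi|_U)\le2$, because the weights of $U$ are distinct and no three are collinear. If $t\le2$ and $O$ is regular, then $\nu(\xi|_U)\le2$ by semicontinuity. In these two cases $\dim P+\kappa\le32+5$. In all remaining cases $\dim P+\kappa\le30+7$. This proves \eqref{eq:37}.
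\end{proof}

\subsection{Degrees twelve to eighteen}

\begin{proposition}\label{prop:mukai}
If $7\le g\le10$, then $\HH^0(T_S|_C)=0$ for all $C\in|H|$.
\end{proposition}

\begin{proof}
The curve $C$ is cut out in $\Sigma$ by a subspace $W'\supset W$ of dimension $k+1$. By Lemma~\ref{lem:lift}, a nonzero section of $T_S|_C$ gives $0\ne\xi\in\fg$ with $\xi W\subset W'$. So it suffices to show that
\[
\mathcal Z=\{(\xi,W)\mid\xi\ne0,\ W\in Z_k(\xi)\}
\]
does not dominate $\Gr(k,U)$. As $\xi$ can be rescaled, it is enough that $\dim\mathcal Z\le\dim\Gr(k,U)$. The right side is $64,54,40,33$ for $g=7,8,9,10$.

Let $\Gamma\subset\fg$ be the closure of the image of a component of $\mathcal Z$, and take $t$ and $O$ as in Lemma~\ref{lem:cone}. By semicontinuity, the component has dimension at most
\[
\dim O+t+\dim Z_k(e)\qquad\text{for any }e\in\overline O.
\]
Table~\ref{tab:orbits} bounds this sum. By the classification of nilpotent orbits \cite{CM}, for every $O\ne0$ there is a row such that $\dim O$ is in the stated range and $e\in\overline O$. The Jordan type of $e$ on $U$ is found by evaluating the weights of $U$ on the neutral element of an $\fsl_2$-triple. The bound for $\dim Z_k(e)$ is $b(e)$, except in the row $A_1$. There $(u_i)=(8,5,1)$ and $k=3$, and we use the first bound of Lemma~\ref{lem:almost}(2), whose maximum is attained at $(a_i)=(2,1,0)$. No total exceeds $\dim\Gr(k,U)$.
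\end{proof}

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lllcccc@{}}
\toprule
$\fg$&$e$&$e|_U$&$\dim O$&$t\le$&$\dim Z_k(e)\le$&Total\\
\midrule
$\mathfrak{so}_{10}$&$(2^2,1^6)$&$(2^4,1^8)$&14&3&47&64\\
&$(3,1^7)$&$(2^8)$&16&3&39&58\\
&$(2^4,1^2)$&$(3,2^4,1^5)$&20&3&39&62\\
&$(3,2^2,1^3)$&$(3^2,2^4,1^2)$&24--28&3&33&64\\
&$(3^3,1)$&$(4^2,2^4)$&30--32&3&27&62\\
&$(5,3,1^2)$&$(5^2,3^2)$&34--38&5&21&64\\
&$(9,1)$&$(11,5)$&40&5&15&60\\
\midrule
$\fsl_6$&$(2,1^4)$&$(2^4,1^7)$&10&3&41&54\\
&$(2^2,1^2)$&$(3,2^4,1^4)$&16&3&34&53\\
&$(2^3)$&$(3^3,1^6)$&18&3&32&53\\
&$(3,1^3)$&$(3^4,1^3)$&18--24&3&27&54\\
&$(4,2)$&$(5^2,3,1^2)$&26--28&5&20&53\\
&$(6)$&$(9,5,1)$&30&5&15&50\\
\midrule
$\mathfrak{sp}_6$&$(2,1^4)$&$(2^5,1^4)$&6&1&33&40\\
&$(2^2,1^2)$&$(3^2,2^2,1^4)$&10&1&27&38\\
&$(2^3)$&$(4,2^5)$&12--14&1&25&40\\
&$(3^2)$&$(5^2,1^4)$&16--18&3&19&40\\
\midrule
$\fg_2$&$A_1$&$(3,2^4,1^3)$&6&0&26&32\\
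&$\widetilde A_1$&$(4^2,3,1^3)$&8--10&2&21&33\\
&$G_2$&$(11,3)$&12&2&13&27\\
\bottomrule
\end{tabular}
\vspace{.5em}
\caption{The dimension count for $7\le g\le10$.}
\label{tab:orbits}
\end{table}

\subsection{Degree twenty-two K3s}

\begin{proposition}\label{prop:22}
If $H^2=22$, then $\HH^0(T_S|_C)=0$ for all $C\in|H|$.
\end{proposition}

\begin{proof}
The surface $S$ is an anticanonical divisor in a general prime Fano threefold $X$ of genus $12$ \cite{BeauvilleFano}. Such a threefold has finite automorphism group and $h^{2,1}(X)=0$ \cite{KPS}. Hence $\HH^0(T_X)=0$ and $\HH^1(T_X(-S))=\HH^1(\Omega^2_X)=0$, and so $\HH^0(T_X|_S)=0$. It follows that the normal bundle sequence of $S\subset X$ has injective coboundary maps
\[
\HH^0(\OO_S)\to \HH^1(T_S(-H)),\qquad \HH^0(\OO_S(H))\to \HH^1(T_S).
\]
We have $h^1(T_S(-H))=1$. Indeed, this number is the dimension of the general fibre of $(S,C)\mapsto[C]\in\mathscr M_{12}$, and that fibre is a curve; see \cite[Theorem~2.6]{CDS}, its proof and the paragraph preceding it. So the first coboundary map is bijective. Both maps commute with multiplication by the equation of $C$, and \eqref{eq:kernel} gives the result.
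\end{proof}

\section{Ramification: examples and counts}\label{sec:examples}

We turn to the last column of Table~\ref{tab:summary}. In each case we have to produce a section of $T_S|_C$ on a \emph{smooth} curve $C$.

\subsection{Vector fields on threefolds}

\begin{lemma}\label{lem:bertini}
Let $\CC^*$ act with finitely many fixed points on a smooth projective threefold $X$ with $-K_X$ very ample, and let $\xi$ generate the action. Let $f\in \HH^0(-K_X)$ be general and $S=\{f=0\}$. Then $C=\{f=\xi f=0\}$ is a smooth curve and $\HH^0(T_S|_C)\ne0$.
\end{lemma}

\begin{proof}
The surface $S$ avoids the fixed points. At any other point $x$ the map $f\mapsto(f(x),\xi f(x))$ has rank $2$, by very ampleness. So $C$ is a smooth curve by generic smoothness. The field $\xi$ is tangent to $S$ along $C$ and has no zero there.
\end{proof}

The lemma applies to $\PP^3$, to the quadric in $\PP^4$, and to the quintic del Pezzo threefold in $\PP(\Sym^6\CC^2)$. Each is preserved by a $\CC^*$ acting with distinct weights on the coordinates. This gives ramification for $(6,3)$ and $(10,2)$, and recovers the case $(4,4)$ of \cite{FG}.

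For $(4,3)$, Theorem~\ref{thm:B} shows that the ramification points are the smooth curves $\{f=\partial f=0\}$. The polars have no base point, so such curves exist by Bertini's theorem.

\begin{example}\label{ex:MU}
Let $X\subset\PP(\Sym^{12}\CC^2\oplus\CC)$ be the Mukai--Umemura threefold \cite{MU}, a prime Fano threefold of genus $12$ on which $\mathrm{SL}_2$ acts without fixed points. A maximal torus fixes twelve points and one line in the ambient space. The line contains an $\mathrm{SL}_2$-fixed point, so it is not contained in $X$, and Lemma~\ref{lem:bertini} applies. A very general $S\in|-K_X|$ has Picard rank one by the Noether--Lefschetz theorem \cite{Moishezon}. Thus there are K3 surfaces of degree $22$ with $\Pic S=\ZZ[H]$ for which $\mu_1$ is ramified.
\end{example}

\subsection{Quadric sections in degree eight}

\begin{proposition}\label{prop:171}
For a general K3 surface of degree $8$, the map $\mu_2$ has exactly $171$ ramification points.
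\end{proposition}

\begin{proof}
Let $U=V_{6,2}$ and let $W\subset U$ be the net defining $S$. A curve $C\in|2H|$ corresponds to a $4$-dimensional $W'\supset W$, and by Lemma~\ref{lem:lift}
\[
\HH^0(T_S|_C)=\{\xi\in\fsl_6\mid\xi W\subset W'\}.
\]
The map $\fsl_6\to\Hom(W,U/W)$ is injective and its image has codimension $19$. Let $Z_W$ be the intersection of $\PP(\fsl_6)$ with the Segre variety $\PP^2\times\PP^{17}$ of maps of rank one. The Segre variety has dimension $19$ and degree $\binom{19}2=171$, so $Z_W\ne\varnothing$. It suffices to show that $Z_W$ is finite and reduced and that the associated curves are smooth. These curves are then distinct, since otherwise $Z_W$ would contain a line.

For $[\xi]\in Z_W$, put $W_2=W\cap\xi^{-1}W$, which is a pencil, and $W_1=W_2\cap\xi^{-1}W_2\ne0$.

Suppose that $W_1=W_2$, so that this pencil is invariant. The discriminant of $W$ is a general plane sextic \cite{Dixon}. It is smooth, so all quadrics of the net have rank at least $5$. It meets every line in at least three distinct points, since binary sextics with at most two roots have codimension $4$. Hence $\xi$ acts on $W_2$ as a scalar, and some translate $\xi'$ of $\xi$ by a scalar kills $W_2$. Write $W_2=\langle q_0,q_1\rangle$ with $q_0$ smooth. Then $\xi'$ is skew-adjoint for $q_0$ and commutes with the self-adjoint operator $q_0^{-1}q_1$. The eigenspaces of this operator are lines, so $\xi'$ is a polynomial in it and is also self-adjoint. Thus $\xi'=0$, a contradiction.

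So $W_1=\CC q$ is a line. If $\xi q\in\CC q$, then $W=\langle q,q',\xi q'\rangle$ for any $q'\in W_2\smallsetminus W_1$. Since $\PP(U)$ has finitely many orbits, the pairs $([\xi],[q])$ with $\xi q\in\CC q$ depend on $34$ parameters, and $q'$ adds $19$ more. As $\dim\Gr(3,U)=54$, a general $W$ is not of this form. Therefore
\[
W=\langle q,\xi q,\xi^2q\rangle,\qquad W'=\langle q,\xi q,\xi^2q,\xi^3q\rangle.
\]
Consider the open part of the universal scheme $\bigcup_WZ_W$ where this description holds. There $W_2$ and $W_1$ are subbundles, so $([\xi],W)\mapsto([\xi],[q])$ identifies it with an open subset of $\PP^{34}\times\PP^{20}$. It is thus smooth and irreducible of dimension $54$, and it dominates $\Gr(3,U)$. For general $W$, the fibre $Z_W$ is therefore finite and reduced, and avoids any given proper closed subset.

It remains to check that $C$ is smooth for general $(\xi,q)$. Take $\xi$ diagonal with distinct eigenvalues on $U$. At a point with exactly $j$ nonzero coordinates, the vanishing of $q,\xi q,\xi^2q,\xi^3q$ imposes $\min(4,\binom{j+1}2)$ conditions on $q$, by Vandermonde's determinant. So for general $q$ the curve avoids the points with $j\le2$, and it is smooth elsewhere by generic smoothness.
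\end{proof}

\subsection{Degree two K3s}

Let $S=\{z^2=f\}\subset\PP(1,1,1,3)$, where $f$ is a general ternary sextic with Jacobian ring $R$, and let $\pi\colon S\to\PP^2$ be the double cover. As in \cite[Lemma~4.3]{FG}, we have $\pi_*T_S=\mathcal F\oplus\Omega^1_{\PP^2}$. The invariant summand $\mathcal F$ is the logarithmic tangent bundle of the sextic, which is the kernel of $\nabla f\colon\OO(1)^3\to\OO(6)$. Hence $\HH^1(T_S(-nH))=R_{6-n}$ for $n\ge1$, and the invariant part of $\HH^1(T_S)$ is $R_6$. These identifications respect multiplication by ternary forms.

\begin{proposition}\label{prop:two}
The map $\mu_2$ has exactly $11628$ ramification points. The only ramification point of $\mu_3$ is the curve $\{z=0\}$. The maps $\mu_4$, $\mu_5$ and $\mu_6$ are ramified.
\end{proposition}

\begin{proof}
We study the equation $\xi f=ab$ with $a,b\ne0$ and $\deg a\in\{2,3\}$. Reducible ternary quintics have codimension $4>2$, so all polars of $f$ are irreducible, and any solution has $\rank\xi\ge2$. For such $\xi$, Lemmas~\ref{lem:eps}(3) and~\ref{lem:delta}(2) give
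\begin{equation}\label{eq:sextic}
\delta_r-r\le-1\qquad\text{for all }r\ge1.
\end{equation}

\emph{The case $n=3$.} By Lemma~\ref{lem:dual}, the sextics admitting a solution with $\deg a=3$ depend on at most $9+10+10-2<28$ parameters. So a product of two nonzero elements of $R_3$ is nonzero. Let $C=\{a+\lambda z=0\}$. For $b\in R_3$, the invariant part of $b\cdot(a+\lambda z)$ is $ab$. By \eqref{eq:kernel}, $\mu_3$ is unramified at $[C]$ if $a\ne0$. Along $\{z=0\}$, on the other hand, the field $u\partial_z$ is tangent to $S$ for every cubic $u$.

\emph{The case $n=2$.} Consider the scheme
\[
Z_f=\{([a],[b])\in\PP(R_2)\times\PP(R_4)\mid ab=0\text{ in }R_6\}.
\]
It is cut out in $\PP^5\times\PP^{14}$ by $19$ bilinear equations, so it is nonempty. Restrict first to those $\xi$ which are not invertible on $V_{3,6}$. Then $\delta_0=-1$, and by \eqref{eq:sextic} the sextics obtained depend on at most $9+6+15-1-2<28$ parameters. So for general $f$, only invertible $\xi$ occur. These solutions have $f=\xi^{-1}(ab)$, and they form an open subset of $\fgl_3\times V_{3,2}\times V_{3,4}$, of dimension $28+2$. As in Proposition~\ref{prop:171}, it follows that $Z_f$ consists of $\binom{19}5=11628$ reduced points, which give distinct conics $Q=\{a=0\}$. To see that all the curves $\pi^{-1}(Q)$ are smooth, it is enough to find one solution with $\xi$ invertible, $Q$ smooth and $f|_Q$ reduced.

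Take $\xi$ and $a$ general. Then $\{a=\xi a=0\}$ consists of four distinct points, at which $\xi$ is tangent to $Q$. The vanishing of $\xi f$ at these points is a linear condition on the $1$-jets there of $f|_Q\in \HH^0(\PP^1,\OO(12))$. At each point the condition involves the derivative, so the resulting linear system on $Q$ has no base point. Choose $f$ restricting to a reduced member. Then $\xi f=ab'+h\,\xi a$ for some quartics $b',h$, and $f-ah$ is the required solution.

\emph{The cases $n=4,5,6$.} Choose a nonscalar $\xi$ with $\xi f=ab$ and $\deg b=n$. For $n=4$ we have just seen that this is possible. For $n=5$ take $\xi$ of rank one, and for $n=6$ take $a=1$. Let $C=\{zu=b\}$, with $u$ a general form of degree $n-3$. These curves have the finite base locus $\{z=b=0\}$, at whose points $z$ is a local coordinate on $S$. So $C$ is smooth by Bertini's theorem. We have
\[
\bigl(\xi+\tfrac12au\,\partial_z\bigr)(z^2-f)=a(zu-b),
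\]
so this vector field is tangent to $S$ along $C$. It is nonzero on $C$, because the zeros of $\xi$ on $\PP^2$ lie in the union of a line and a finite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:kernel} and Theorem~\ref{thm:bott}, only the pairs in Table~\ref{tab:summary} need to be considered. Vanishing in the middle column follows from Theorem~\ref{thm:B} and Propositions~\ref{prop:six}--\ref{prop:22}. In the last column, the pair $(2,1)$ is \cite[Theorem~A]{FG}. The pairs $(4,3)$, $(4,4)$, $(6,3)$ and $(10,2)$ were treated after Lemma~\ref{lem:bertini}. The remaining pairs and the three counts are given by Propositions~\ref{prop:171} and~\ref{prop:two}.
\end{proof}

\end{document}
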